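# Matsusaka's theorem for irrational polarizations, and Kähler structures on symplectic six-manifolds

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $(M,\omega)$ be a closed connected symplectic $2n$-manifold. A *Kähler structure* is an integrable $\omega$-compatible complex structure $J$. A *polarized family* is a proper holomorphic submersion onto a connected complex manifold, together with a locally constant family of Kähler classes on its fibres. A set of Kähler structures is *bounded* if finitely many polarized families contain all the triples $(M,J,[\omega])$ as fibres, up to isomorphism.

**Question A.** Are the Kähler structures on $(M,\omega)$ bounded?

**Question B** (Pinsonnault [Pi, §1]). Does $\mathrm{Ham}(M,\omega)$ have only finitely many maximal tori, up to conjugation by symplectomorphisms?

Here a torus is the image of a Hamiltonian torus action. We call it *Kähler* if it preserves some Kähler structure.

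**Previous results.** If $[\omega]$ is rational, the answer to Question A is yes, by Matsusaka's big theorem [Ma, KM]. An irrational class cannot simply be perturbed to a rational one, because the Kähler cones of different $J$ might have walls arbitrarily close to it. To my knowledge, the best results covering irrational classes are the following.

- Toric structures are finite in number. This is due to Karshon–Kessler–Pinsonnault [KKP] in dimension four and to Borisov–McDuff [McD] in general.
- In dimension four, Pinsonnault [Pi] answered Question B positively.
- For Calabi–Yau threefolds, finiteness follows from Wilson's theorem that the generic Kähler cone is a symplectic invariant [W1].
- Huybrechts [Hu] proved finiteness of deformation types for hyperkähler manifolds.
- Birkar's boundedness theorems [Bi] allow real polarizations, provided the non-integral part is an effective divisor with coefficients bounded below. A cohomology class does not supply such a divisor.

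**New results.** Let $b^+$ be the number of positive eigenvalues of the form $(a,b)\mapsto\int_M ab\,\omega^{n-2}$ on $H^2(M,\mathbb R)$. For a Kähler structure, $b^+=1+2h^{2,0}$.

**Theorem 1.** *Let $\dim M=6$ and $b^+=1$.*

*(a) The Kähler structures on $(M,\omega)$ are bounded.*

*(b) They form finitely many classes under symplectomorphism and deformation through Kähler structures on $(M,\omega)$.*

*(c) Only finitely many conjugacy classes of maximal tori are Kähler.*

*If $\dim M>6$ and $b^+=1$, then (a) and (b) hold for the Kähler structures with nef canonical class. This includes Calabi–Yau structures.*

Parts (a) and (c) fail at the next possible value of $b^+$.

**Theorem 2.** *There is a closed symplectic six-manifold with $b^+=3$ whose Kähler structures are not bounded, and which has infinitely many conjugacy classes of Kähler maximal tori. In every even dimension $\ge6$, Question B has a negative answer, even for simply connected manifolds.*

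Theorem 1 comes from an algebraic statement. A *numerical type* consists of a lattice $\Lambda$, a form of degree $n$ on it, an element $K\in\Lambda$, a form $c_2$ of degree $n-2$, and a class $\omega\in\Lambda_{\mathbb R}$. A smooth complex projective $n$-fold $X$ is *of this type* if its lattice $N^1(X)$ of divisors modulo numerical equivalence is identified with $\Lambda$ so that the data become $x^n$, $K_X$, $c_2(X)x^{n-2}$ and an ample class.

**Theorem 3.** *Fix a numerical type with $n\geq 3$. There is $\delta>0$ with the following property. If $X$ is of this type, and either $n=3$ or $K_X$ is nef, then every class within distance $\delta$ of $\omega$ is ample on $X$. In particular these $X$ form a bounded family.*

On a surface, every class in the positive cone is big. The main new tool is a threefold analogue. Write $q_x(y,z)=xyz$. Let $\Omega$ be the connected component of
$$\{x\in N^1(X)_{\mathbb R}: x^3>0,\ q_x\text{ nondegenerate}\}$$
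that contains the ample cone.

**Theorem 4.** *On every smooth projective threefold, each $D\in\Omega$ is big, and $\operatorname{vol}(D)\ge D^3$.*

Wilson studied this "positive index cone" on Calabi–Yau threefolds. He obtained bigness when there are no rigid non-movable surfaces, and partial results otherwise [W2, W3].

**Method.** The key idea of [KKP] is that the period map is proper on exceptional classes. By the Hodge index theorem, bounds on area and self-intersection confine a class to a finite set, even when $\omega$ is irrational. We prove the same properness for prime divisors (§4) and then for extremal curves (§5), uniformly in the complex structure. The walls of the ample cone then cannot approach $\omega$.

**What is not proved.** For $b^+=1$, we do not treat non-Kähler tori, or non-nef canonical classes when $n\geq4$. We also do not settle Wilson's question [W2] on Calabi–Yau threefolds, in which $\omega$ is not fixed.

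## 2. Conventions

We freely use standard results from [La]: Kleiman's criterion, Nadel vanishing, the Khovanskii–Teissier inequalities, Fujita approximation, and the continuity and log-concavity of volume.

Curve classes are viewed as linear forms on $N^1(X)_{\mathbb R}$. Given a type, we rescale so that $\omega^n=1$ and put
$$|v|^2=2(\omega^{n-1}v)^2-\omega^{n-2}v^2 .$$
By the Hodge index theorem this is a Euclidean norm, and $|\omega|=1$. Curve classes carry the dual norm. *Uniform* means depending only on the type.

**Lemma 2.1.** *Let $\Gamma$ be a lattice in a Euclidean space, $p$ a linear form, and $C>0$. There is $\varepsilon>0$ such that every $z\in\Gamma$ with $p(z)>0$ and $|z|\le C(1+p(z))$ satisfies $p(z)\ge\varepsilon(1+|z|)$.*

*Proof.* Only finitely many such $z$ have $p(z)\le1$. The others satisfy $1+|z|\le(1+2C)p(z)$. ∎

## 3. Proof of Theorem 4

Let $X$ be a smooth projective threefold and $h$ an ample class. For $x\in\Omega$, the form $q_x$ has signature $(1,\rho-1)$, where $\rho$ is the Picard number.

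**Lemma 3.1** (compare [W2]). *The cone $\Omega$ is convex, and for $x,y\in\Omega$,*
$$x^2y\ge (x^3)^{2/3}(y^3)^{1/3}.\tag{1}$$

*Proof.* Take $x\in\Omega$ with $x^3=1$. Write a direction as $v=ax+w$ with $x^2w=0$, and put $b=-xw^2\ge0$. In a $q_x$-orthonormal basis $x,e_1,\dots,e_{\rho-1}$ we compute
$$\partial_v^2\log|\det q_x|=-\operatorname{tr}\big((q_x^{-1}q_v)^2\big)=-a^2+2b-\sum_{i,j}(ve_ie_j)^2,$$
$$\partial_v^2\log x^3=-3a^2-6b,\qquad \partial_v^2(x^3)^{1/3}=-2b .$$
So $f(x)=x^3|\det q_x|$ is log-concave on every segment in $\Omega$. On such a segment, $f$ is at least the smaller of its endpoint values.

It follows that the open set $\{(x,y):[x,y]\subset\Omega\}$ is also closed in $\Omega\times\Omega$. Thus $\Omega$ is convex. Inequality (1) says that the concave homogeneous function $(x^3)^{1/3}$ lies below its tangent planes. ∎

Let $\mathcal M$ be the open convex cone of linear forms that are positive on all nonzero pseudoeffective classes. It contains $h^2$.

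**Lemma 3.2.** *Let $x$ be big.*

*(i) If $x^2\in\mathcal M$, then $q_x$ is nondegenerate.*

*(ii) If $xh\in\mathcal M$, then $\operatorname{vol}(x)\ge x^3$.*

*Proof.* (i) We adapt Alexandrov's argument for mixed volumes. Write $x=\sum_{i\ge0}a_iE_i$ with $a_i>0$, all $E_i$ prime, and $E_0$ smooth and very ample. Suppose $v\in\ker q_x$. Then $xvE_i=0$ and $x^2E_i>0$. The Hodge index theorem on a resolution of $E_i$ gives $v^2E_i\le0$, with equality only if $v$ is numerically trivial there.

Since $\sum a_iv^2E_i=xv^2=0$, equality holds for $E_0$. So $v\in\ker q_{E_0}=0$.

(ii) By continuity and scaling we may assume that $x$ is the class of an effective integral divisor $L$. The sheaf $\mathcal O_L$ has a finite filtration whose quotients are line bundles $\mathcal G$ on prime components $E$ of $L$. By Serre duality on the integral Gorenstein surface $E$,
$$h^2(E,\mathcal G(mL))=h^0(E,\mathcal G^{-1}(K_X+E-mL)).$$
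This vanishes for large $m$, because $LhE>0$. Hence $H^2(\mathcal O_L(mL))=0$ and $h^2(X,mL)\le h^2(X,(m-1)L)$ for large $m$.

So $h^2(mL)$ is bounded, and $h^0(mL)\ge\chi(mL)-h^2(mL)=m^3L^3/6+O(m^2)$. ∎

Consider the open cone
$$\mathcal U=\{x\in\Omega:\ x\text{ big},\ x^2\in\mathcal M,\ xh\in\mathcal M\},$$
which contains $h$.

**Lemma 3.3.** *The map $x\mapsto x^2$ sends $\mathcal U$ onto $\mathcal M$.*

*Proof.* Its derivative $2q_x$ is invertible, so the image is open. Since $\mathcal M$ is connected, it suffices to show that the image is closed in $\mathcal M$.

Let $x_j\in\mathcal U$ with $x_j^2\to\Gamma\in\mathcal M$. By (1) with $y=h$, the numbers $x_j^3$ are bounded. The forms $x_j^2$ lie in a compact subset of $\mathcal M$ and the $x_j$ are big. Hence $x_j^3=x_j^2\cdot x_j\ge c|x_j|$ for some $c>0$. So a subsequence converges to a pseudoeffective class $x$ with $x^2=\Gamma$.

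We have $x\neq0$, so $x^3=\Gamma\cdot x>0$. Lemma 3.2(ii) and continuity give $\operatorname{vol}(x)\ge x^3$, so $x$ is big. By Lemma 3.2(i), $q_x$ is nondegenerate. As $x$ is a limit of points of $\Omega$, it lies in $\Omega$.

Finally, let $E$ be a prime divisor. Then $xhE\ge0$ by continuity, and the Hodge index theorem gives
$$(xhE)^2\ge(x^2E)(h^2E)\ge c'|E|^2$$
with $c'>0$ independent of $E$. Thus $xh\in\mathcal M$ and $x\in\mathcal U$. ∎

*Proof of Theorem 4.* Let $D\in\Omega$ with $D^3=1$. The set $\mathcal C=\{y:\operatorname{vol}(y)\ge1\}$ is closed, convex, and stable under adding pseudoeffective classes.

Suppose $D\notin\mathcal C$. Then some linear form $\Gamma$ satisfies $\Gamma\cdot D<\inf_{\mathcal C}\Gamma$. It is nonnegative on pseudoeffective classes. After adding a small multiple of $h^2$, we may assume $\Gamma\in\mathcal M$.

After rescaling, Lemma 3.3 gives $\Gamma=x^2$ with $x\in\mathcal U$ and $x^3=1$. By Lemma 3.2(ii), $x\in\mathcal C$. Therefore $x^2D<x^3=1$, contradicting (1). ∎

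## 4. Properness for divisors

In this section $n$ is arbitrary. The logarithmic tangent sheaf plays the role of the self-intersection condition in [KKP]. Using it to bound negativity is in the spirit of Miyaoka's work on curves on surfaces.

**Proposition 4.1.** *Fix a type and a rational number $a>0$. There is $\varepsilon>0$ such that, whenever $X$ is of this type and $K+a\omega$ is big, every prime divisor $E\subset X$ satisfies*
$$\omega^{n-1}E\ge\varepsilon(1+|E|).$$

*Proof.* Let $H$ be a rational ample class near $\omega$ with $K+aH$ big. All degrees are taken with respect to $H^{n-1}$.

*Step 1: every subsheaf $\mathcal F\subset T_X$ has degree at most $aH^n$.* Choose $\Delta\equiv aH$ to be a small rational multiple of a smooth very ample divisor. On an adapted finite cover $\pi$, the orbifold cotangent bundle of $(X,\Delta)$ contains $\pi^*\Omega_X^1$ and has determinant $\pi^*(K+\Delta)$. Since $K+\Delta$ is pseudoeffective, all its quotients have nonnegative degree [CP, Theorem 1.3].

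So every subsheaf of $\Omega^1_X$ has degree at most $\deg(K+\Delta)$. We may assume $\mathcal F$ saturated. Then $(T_X/\mathcal F)^\vee\subset\Omega^1_X$ has first Chern class $K+c_1(\mathcal F)$, and the claim follows.

*Step 2: a lower bound for $E^2H^{n-2}$.* Differentiating the equation of $E$ gives an exact sequence
$$0\to\mathcal V\to T_X\to\mathcal O_E(E)\to\mathcal Q\to0 ,$$
with $\mathcal Q$ supported on the singular locus of $E$. Thus $\mathrm{ch}_2(\mathcal Q)$ is effective or zero. Since $\mathrm{ch}\,\mathcal O_E(E)=e^E-1$, we get
$$d:=\deg\mathcal V=-(K+E)H^{n-1},\qquad 2\,\mathrm{ch}_2(\mathcal V)H^{n-2}\ge(K^2-2c_2-E^2)H^{n-2}.$$

Let $\mathcal G_i$ be the Harder–Narasimhan factors of $\mathcal V$, with ranks $r_i$ and degrees $d_i$. By Step 1 and the concavity of the Harder–Narasimhan polygon, the partial sums of the $d_i$ lie between $\min(0,d)$ and $aH^n$. So $|d_i|\le aH^n+|d|$.

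Bogomolov's inequality for semistable sheaves and the Hodge index theorem give
$$2\,\mathrm{ch}_2(\mathcal G_i)H^{n-2}\le c_1(\mathcal G_i)^2H^{n-2}/r_i\le d_i^2/H^n .$$
Summing and letting $H\to\omega$, we obtain
$$-E^2\omega^{n-2}\le(2c_2-K^2)\omega^{n-2}+n\big(a+|(K+E)\omega^{n-1}|\big)^2 .$$
Hence $|E|\le C(1+\omega^{n-1}E)$, where $C$ depends only on the type and on $a$. Now apply Lemma 2.1. ∎

## 5. Proof of Theorem 3 for threefolds

The cone $\Omega$ depends only on the type. By Theorem 4, a ball of uniform radius $r$ about $\omega$ consists of big classes. In particular $K+a\omega$ is big for a uniform $a$, so Proposition 4.1 applies.

A curve $\gamma$ through a very general point is nonnegative on big classes, so $\omega\gamma\ge r|\gamma|$. Its class is a nonzero element of the dual lattice. Hence there is a uniform $\varepsilon\in(0,1)$ such that
$$\omega^2E\ge\varepsilon,\qquad\omega\gamma\ge\varepsilon\tag{2}$$
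for all prime divisors $E$ and all curves $\gamma$ through a very general point.

**Step 1: a finite set of test classes.** Let $R_0$ be the covering radius of $\Lambda$, and set
$$\mathcal A=\{A\in\Lambda:|A-k\omega|\le2R_0+1\}.$$
For every linear form $z\neq0$ there is $A\in\mathcal A$ with
$$A\cdot z\le k\,\omega\cdot z-|z|.\tag{3}$$
Indeed, move a distance $R_0+1$ from $k\omega$ in the direction in which $z$ decreases fastest, and take a nearest lattice point.

For $A\in\mathcal A$ put $L=A-K$. Then $|L-k\omega|$ is bounded independently of $k$, so Taylor's formula gives $(L^3)^{1/3}=\omega^2L+O(1/k)$. Fix a uniform $k$ so large that, for all $A\in\mathcal A$,
$$L\in\Omega,\qquad (L^3)^{1/3}>\omega^2L-\varepsilon .\tag{4}$$
In Steps 2–4 we fix $A\in\mathcal A$ and represent it by a divisor on $X$.

**Step 2: there is a $\mathbb Q$-divisor $\Delta\ge0$ with coefficients less than $1$ and $L-\Delta$ ample.** By Theorem 4, $\operatorname{vol}(L)\ge L^3>0$. Fujita approximation and the Khovanskii–Teissier inequalities give $\operatorname{vol}(y)\le(\omega^2y)^3$ for every big class $y$.

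Suppose a prime divisor $E$ has multiplicity at least $m$ in every member of $|mL|$, for all $m$. Then
$$L^3\le\operatorname{vol}(L)=\operatorname{vol}(L-E)\le(\omega^2L-\varepsilon)^3,$$
contradicting (4).

So, by Bertini's theorem, for sufficiently divisible $m$ a general $D\in|mL|$ has all multiplicities less than $m$. Write $L\sim_{\mathbb Q}H+B$ with $H$ ample and $B\ge0$. Take $\Delta=(1-\eta)D/m+\eta B$ for small rational $\eta>0$.

**Step 3: $h^0(A)$ is uniformly bounded.** We may assume that $|A|$ defines a map whose image $W$ has dimension $d\ge1$. Then $\deg W\ge h^0(A)-d$.

Let $P$ be the free part of $|A|$ on a resolution, and let $\Phi$ be a very general fibre over $W$. By (2), $\omega^{3-d}\Phi\ge\varepsilon$; for $d=3$ this is trivial. The Khovanskii–Teissier inequalities now give
$$\varepsilon\deg W\le P^d\omega^{3-d}\le(P\omega^2)^d\le(A\omega^2)^d .$$

**Step 4: there is a uniform $C$ such that every $A$-negative extremal ray of $\overline{NE}(X)$ is spanned by a curve $\gamma$ with $A\gamma\ge-C$.** Let $Z$ be the subscheme defined by the multiplier ideal $\mathcal J(\Delta)$. By Step 2, $\dim Z\le1$.

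Since $A=K+L$, Nadel vanishing gives $H^i(\mathcal J(\Delta)(A))=0$ for $i>0$. So $H^i(X,A)\cong H^i(Z,A)$ for $i>0$, and these groups vanish for $i\geq2$. Therefore
$$h^1(Z,A)=h^0(X,A)-\chi(X,A).$$
By Riemann–Roch, $\chi(X,A)$ depends only on the type and on $A$. With Step 3 this gives $h^1(Z,A)\le C_1$ for a uniform $C_1$.

For an integral curve $\gamma\subset Z$, the map $H^1(Z,A)\to H^1(\gamma,A)$ is onto. Hence
$$C_1\ge h^1(\gamma,A)\ge-\chi(\gamma,A)\ge-A\gamma-1 .$$

An $A$-negative ray is $(K+\Delta)$-negative, because $A-(K+\Delta)$ is ample. We apply the cone theorem for arbitrary effective pairs [Fu, Theorem 1.1]. It says that such an extremal ray either lies in the image of the cone of curves of the non-log-canonical locus, or is spanned by a curve with $(K+\Delta)\gamma\ge-2\dim X$.

In the first case the ray is spanned by a curve in $Z$. In the second case $A\gamma\ge-6$. This proves Step 4.

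**Step 5: conclusion.** Let $z$ span an extremal ray, and choose $A$ as in (3). If $Az\ge0$, then $\omega z\ge|z|/k$. Otherwise, by Step 4 and (3), the ray is spanned by a curve $\gamma$ with
$$|\gamma|\le C+k\,\omega\gamma .$$
Apply Lemma 2.1 to the dual lattice of $\Lambda$. We obtain a uniform $\delta>0$ with $\omega z\ge\delta|z|$ on every extremal ray, and hence on all of $\overline{NE}(X)$. By Kleiman's criterion, $\omega+v$ is ample whenever $|v|<\delta$. ∎

## 6. Proof of Theorem 3 when $K$ is nef

Now $n$ is arbitrary. Since $K+\omega$ is big, Proposition 4.1 gives a uniform $S\ge1$ with $|E|\le S\,\omega^{n-1}E$ for all prime divisors $E$.

**Step 1: a uniform ball about $\omega$ is big.** Let $G$ be a closed, strictly positive $(n-1,n-1)$-form. Let $|G|$ be its norm as a linear form on $N^1(X)_{\mathbb R}$, and put $\lambda=2S|G|$. Then
$$\lambda>G\cdot\omega,\qquad n\lambda\,\omega^{n-1}E>G\cdot E\quad\text{for all prime divisors }E.$$

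By Fang–Ma [FM, Theorem 1.10], these inequalities imply the following. For any volume form $\nu$ of mass $\lambda-G\cdot\omega$, there is a Kähler form $\chi$ in the class $\omega$ with
$$\lambda\chi^n=\chi\wedge G+\nu .$$
(Their numerical conditions in codimension at least two are automatic for this equation.) In particular $\chi\wedge G\le\lambda\chi^n$.

We now use Cauchy–Schwarz, as Popovici did for transcendental Morse inequalities. Let $\alpha$ be the $\chi$-harmonic representative of $v\in N^1(X)_{\mathbb R}$. Let $f^2$ be the sum of the squares of its eigenvalues with respect to $\chi$, with $f\geq0$.

Write $\alpha=a\chi+\alpha_0$ with $a$ constant and $\alpha_0$ primitive. Then
$$\int f^2\chi^n=na^2-n(n-1)\int\alpha_0^2\wedge\chi^{n-2}\le n^2|v|^2 .$$
Since $-f\chi\le\alpha\le f\chi$, it follows that
$$(G\cdot v)^2\le\int\chi\wedge G\int f^2\,\chi\wedge G\le(G\cdot\omega)\,\lambda n^2|v|^2 .$$
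Maximizing over $|v|=1$ gives $|G|\le2n^2S\,(G\cdot\omega)$.

The linear forms defined by such $G$ are dense in the dual of the pseudoeffective cone [To]. So the open ball of radius $1/(2n^2S)$ about $\omega$ is pseudoeffective, hence big. As in §5, curves through a very general point satisfy $\omega\gamma\ge\varepsilon$ for a uniform $\varepsilon>0$.

**Step 2: the Seshadri constant $s\le1$ of $\omega$ at a very general point is uniformly bounded below.** Nadel vanishing on the blow-up of that point gives a standard fact:

$(*)$ If $L\in\Lambda$ and $L-(n+1)s^{-1}\omega$ is big, then $|K+L|$ separates $1$-jets at a very general point.

By Step 1, we can choose such an $L$ with $Cs^{-1}\omega-(K+L)$ big, for a uniform $C$. Let $P$ be the free part of $|K+L|$ on a resolution. It defines a generically finite morphism.

Let $Z$ be a $d$-dimensional subvariety through a very general point. Cutting its strict transform by $d-1$ members of $|P|$ gives a curve through that point. So
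$$\varepsilon\le\omega P^{d-1}Z\le(C/s)^{d-1}\omega^dZ .$$
Hence $(\omega^dZ)^{1/d}\ge c\,s^{1-1/n}$ for a uniform $c>0$.

By [EKL, Theorem 3.1], if $(\omega^dZ)^{1/d}\ge db$ for all such $Z$, then $s\ge b$. This extends to real ample classes by approximation. Therefore $s\ge(c/n)s^{1-1/n}$, that is, $s\ge(c/n)^n$.

**Step 3: conclusion.** By Steps 1–2 and $(*)$, there are fixed classes $D_1,\dots,D_\rho\in\Lambda$ such that:

- they form a basis of $\Lambda_{\mathbb Q}$, and $\omega=\sum t_iD_i$ with all $t_i>0$;
- on every $X$, each $D_i$ is represented by an effective integral divisor $B_i$.

The multiplicities of the $B_i$ are uniformly bounded, by Proposition 4.1. Put $N=\sum t_iB_i$.

We use Birkar's theorem [Bi, Theorem 1.5] in its form for $\mathbb R$-divisors [Bi, §6]. Consider smooth projective $n$-folds with $K_X$ nef, together with nef and big divisors $N\ge0$. If the nonzero coefficients of $N$ are bounded away from zero and $\operatorname{vol}(K_X+N)$ is bounded above, then the pairs $(X,\operatorname{Supp}N)$ are bounded.

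So all our tuples $(X,B_1,\dots,B_\rho)$ occur in one smooth projective family, with relative divisors, over a base of finite type.

Choose nested rational simplices in $\Lambda_{\mathbb R}$ that contain $\omega$ in their interiors and shrink to it. Let $U_j$ be the locus in the base where all vertices of the $j$-th simplex are ample. The $U_j$ form an increasing chain of Zariski open sets, so the chain stabilizes. Each of our $X$ lies over some $U_j$. Hence one simplex is ample on all of them. ∎

## 7. Proof of Theorem 1

Let $J$ be a Kähler structure, with nef canonical class if $n>3$. Since $h^{2,0}=0$, the manifold $X=(M,J)$ is projective and $N^1(X)=H^2(M,\mathbb Z)/\text{torsion}$. The Chern classes depend only on $\omega$. So all these $X$ have the same numerical type.

By Theorem 3, $[\omega]=\sum t_iH_i$ with $t_i>0$ and fixed integral classes $H_i$ that are ample for every $J$. By Matsusaka's theorem, after passing to fixed multiples, each $H_i$ is represented by a very ample bundle with a fixed number $r_i+1$ of sections.

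Thus every $X$ embeds in $\mathbf P=\prod\mathbb P^{r_i}$ with a fixed Hilbert polynomial. A fixed weighted sum $\omega_{\mathbf P}$ of Fubini–Study forms restricts to a form in the class $[\omega]$. Let $\mathcal H$ be the quasi-projective scheme of smooth subvarieties of $\mathbf P$ with this Hilbert polynomial.

**(a)** Stratify $\mathcal H$ into finitely many smooth connected strata, and polarize the universal families by $\omega_{\mathbf P}$.

**(b)** Suppose $J$ and $J'$ give points of the same stratum. Trivializing along a path gives Kähler pairs $(J_u,\omega_u)$ on $M$ with $[\omega_u]$ constant. Here $J_0=J$ and $J_1=\psi^*J'$ for some diffeomorphism $\psi$.

Adding straight segments of Kähler forms at both ends, we may assume $\omega_0=\omega$ and $\omega_1=\psi^*\omega$. Moser's theorem gives an isotopy $\phi_u$ with $\phi_u^*\omega_u=\omega$. Then $\phi_u^*J_u$ joins $J$ to the pullback of $J'$ by the symplectomorphism $\psi\phi_1$.

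**(c)** Let $T$ be a maximal torus preserving $J$. It has fixed points, so its Zariski closure in $\operatorname{Aut}(X)$ is an algebraic torus, and our line bundles can be linearized. Choose bases of weight vectors. Then $T$ acts through the compact diagonal torus $\mathbb T$ of $\mathbf P$.

Equivariant Moser identifies $(M,\omega,T)$ with $(X,\omega_{\mathbf P},T)$. The identity component of the stabilizer of $[X]\in\mathcal H$ in $\mathbb T$ contains $T$ and acts on $X$ in a Hamiltonian way. It acts effectively, since $X$ is nondegenerate in each factor. By maximality it equals $T$.

The torus $\mathbb T$ acts linearly on a projective space containing $\mathcal H$, so only finitely many stabilizers occur. For each resulting $T$, stratify the fixed locus $\mathcal H^T$ into finitely many smooth connected strata. The equivariant version of (b) shows that points of one stratum give equivariantly symplectomorphic manifolds, and hence conjugate tori. ∎

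## 8. Proof of Theorem 2

When $b^+>1$ the period map need not be proper. We exploit this with a diffeomorphism that rotates a symplectic form through an irrational angle, of the kind studied by McMullen [McM].

**The base.** Let $g\in SL_4(\mathbb Z)$ be the companion matrix of $x^4+x+1$, acting on $B=\mathbb R^4/\mathbb Z^4$. Its eigenvalues $\alpha,\bar\alpha,\alpha',\bar\alpha'$ are non-real, and $|\alpha\alpha'|=1$. Reduction modulo $2$ and $3$ shows that the Galois group contains a $4$-cycle and a $3$-cycle, so it is $S_4$.

The number $\alpha\alpha'$ is not a root of unity. Otherwise its conjugate $\alpha\bar\alpha$ would equal $1$. Then $1/\alpha$ would be a root, forcing $\alpha^3=\alpha$.

Choose complex linear coordinates with $g^*z_1=\alpha z_1$ and $g^*z_2=\alpha'z_2$. Put
$$\beta_\theta=\operatorname{Re}(e^{i\theta}dz_1\wedge dz_2),$$
scaled so that $\int_B\beta_\theta^2=1$. Replace $g$ by a power congruent to the identity modulo $2$. Then $g^*\beta_\theta=\beta_{\theta+\theta_0}$ with $\theta_0/2\pi$ irrational.

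Identify $H^2(B,\mathbb R)$, which has signature $(3,3)$, with the constant $2$-forms. Choose an integral class $\ell$ in the nonempty open cone where $\ell^2>0$ and $\beta_0\ell>\sqrt{\ell^2}$. Let $\Theta$ be the open arc of angles with $\beta_\theta\ell>\sqrt{\ell^2}$.

**The symplectic manifold.** Let $L$ be a Hermitian line bundle with a connection whose Chern form is $\ell$. Let $\pi:M=\mathbb P(\mathbb C\oplus L)\to B$.

Let $h:M\to[-1,1]$ be the fibrewise height function, equal to $\pm1$ on the section with normal bundle $L^{\pm1}$. In the splitting given by the connection, the coupling form is
$$\tau=\tau_{\rm vert}+h\,\pi^*\ell ,$$
where the fibres have area $2$. It is closed, and it represents the first Chern class of the vertical tangent bundle. Put $\omega_\theta=\pi^*\beta_\theta+t\tau$.

Take a line bundle $N$ with $2c_1(N)=g^*\ell-\ell$. The bundles $g^*(\mathbb C\oplus L)$ and $(\mathbb C\oplus L)\otimes N$ have the same Chern classes, because $(g^*\ell)^2=\ell^2$. Since $B$ is four-dimensional, they are isomorphic. So $g$ lifts to a diffeomorphism $\tilde g$ of $M$ that is projective linear on fibres. The form $\tilde g^*\tau$ is cohomologous to $\tau$ and positive on fibres.

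As in Thurston's construction, compactness gives one $t>0$ for which all the forms
$$\pi^*\beta_\theta+t\big((1-u)\tau+u\,\tilde g^*\tau\big),\qquad \theta\in\mathbb R/2\pi\mathbb Z,\quad u\in[0,1],$$
are symplectic. By Moser's theorem, $\tilde g^*\omega_\theta$ is isotopic to $\omega_{\theta+\theta_0}$. Hence **all the manifolds $(M,\omega_{k\theta_0})$, $k\in\mathbb Z$, are symplectomorphic.**

**Kähler structures.** For $\theta\in\Theta$, the span of $\beta_\theta$ and $\ell$ has signature $(1,1)$. Its orthogonal complement therefore contains orthogonal forms $a,b$ with $a^2=b^2>0$.

The form $a+ib$ is the holomorphic $2$-form of a linear complex structure on $B$ in which $\beta_\theta$ and $\ell$ have type $(1,1)$. After conjugating this structure if necessary, $\beta_\theta$ is Kähler. Then $L$ is holomorphic and ample.

Let $X_\theta$ be $M$ with the induced complex structure. The formula for $\tau$ shows that $\omega_\theta$ has type $(1,1)$. It is nondegenerate, and positive where $h=0$, so it is Kähler. Also $h^{2,0}=1$, so $b^+=3$.

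The sections $\Sigma_\pm=\{h=\pm1\}$ satisfy
$$\int_{\Sigma_\pm}\omega_\theta^2=1\pm2t\,\beta_\theta\ell+t^2\ell^2 .\tag{5}$$
The angles $k\theta_0$ are dense in $\Theta$, so these volumes take infinitely many values.

**Maximal tori.** Rotating the fibres is a holomorphic Hamiltonian circle action with fixed set $\Sigma_+\cup\Sigma_-$. A torus containing this circle acts on $\Sigma_-\cong B$ in a Hamiltonian way. That action is trivial, because a four-manifold with a nontrivial Hamiltonian circle action has $b_2^+=1$ [Ka].

So the torus acts faithfully on a normal line and is a circle. The rotation circles are therefore maximal. By (5) they give infinitely many conjugacy classes in $\mathrm{Ham}(M,\omega_0)$.

**Unboundedness.** Suppose $X=X_\theta$ and $X'=X_{\theta'}$ lie in one polarized family, with polarization $w$. We show that their negative sections $\Sigma$ and $\Sigma'$ have equal volume. By (5), infinitely many families are then needed.

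Pass to the universal cover of the base and identify the cohomology rings of the fibres. This preserves $c_1$, $w$, and the subspace $H^2(B)=\bigwedge^2H^1(M)$. So it preserves the class $\beta=w-tc_1$, which is Kähler on both base tori. It also preserves their intersection form, which is $(x,y)\mapsto\frac12\int_Mxyc_1$.

Put $e=[\Sigma]$ and $e'=[\Sigma']$, and write $\ell,\ell'$ for the two ample classes. Then
$$c_1=2e+\ell=2e'+\ell',\qquad\beta\ell>0,\qquad\beta\ell'>0 .$$

The locus in the base where $e$ is the class of an effective divisor is closed and analytic. This follows from Bishop's compactness theorem and Remmert's theorem, applied to the relative cycle space. Since $H^1(\Sigma,N_\Sigma)=H^1(B,L^{-1})=0$, Kodaira's stability theorem shows that this locus contains an open set. So it is the whole base, and $e=[D]$ for an effective divisor $D\subset X'$.

Now $e|_{\Sigma'}=-(\ell+\ell')/2$ has negative degree with respect to $\beta$. So $\Sigma'\subset D$, and $w^2e\ge w^2e'$. By symmetry, equality holds.

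**Other dimensions and simple connectivity.** McMullen [McM] constructs a K3 surface with an automorphism that multiplies the holomorphic $2$-form $\sigma$ by a number of modulus one that is not a root of unity.

Take this surface as $B$, with $\beta_\theta=\operatorname{Re}(e^{i\theta}\sigma)$ and any integral class $\ell$ with $\sigma\cdot\ell\ne0$. Replace the automorphism by a power acting trivially on $H^2(B,\mathbb Z/2)$. The construction of $M$, formula (5) and the argument on maximal tori apply unchanged, apart from the Kähler assertion. This $M$ is simply connected.

On $M\times(S^2)^m$, use the product torus of rank $m+1$. Its fixed components are copies of $B$ of real codimension $2(m+1)$, with the volumes (5). The same argument shows that these tori are maximal and lie in infinitely many conjugacy classes. ∎
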